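# Exact rates of convergence on balls in the central limit theorem for Banach valued mixing variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exponent of convergence on balls in the central limit theorem for bounded stationary absolutely regular sequences. The variables take values in a Hilbert space or, more generally, in a Banach space with a polynomial norm, such as $L^p(\mu)$ with $p$ even. If $\beta(k)=O(k^{-b})$ with $b>1$ and the Gaussian limit is non-degenerate, the error on centered balls is $O(n^{-\min((b-1)/2,\,3/4)+\varepsilon})$. This exponent is optimal for every $b$. In particular, the rate $1/n$ of the independent case can fail when the coefficients decrease faster than any power. For $b>2$ we also obtain the Berry–Esseen rate $n^{-1/2}$ on balls with any fixed center. The results apply to the Cramér–von Mises statistic.

## Introduction

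Let $(\mathbb B,\|\cdot\|)$ be a real separable Banach space and $(X_i)_{i\in\mathbb Z}$ a strictly stationary sequence of centered $\mathbb B$-valued random variables. Put $S_n=X_1+\dots+X_n$, and let $G$ be the Gaussian vector associated with $n^{-1/2}S_n$ by the central limit theorem. The error in the level of a test or confidence region based on the norm is measured by
$$\Delta_n=\sup_{r\ge0}\big|\mathbb P(\|n^{-1/2}S_n\|\le r)-\mathbb P(\|G\|\le r)\big|.$$

The independent case is well understood. The rate $n^{-1/2}$ holds on balls of a Hilbert space [Yur82] and on smooth non-degenerate regions of a Banach space [Göt86]. Centered balls do better. Götze [Göt84] obtained the rate $1/n$ in $L^p$ for even $p\ge4$, under a non-degeneracy condition. Bentkus and Götze [BG97] proved the following.

**Theorem 0.1.** *If the $X_i$ are i.i.d. in a Hilbert space, $\mathbb E\|X_0\|^4<\infty$, and the support of $G$ has dimension at least $9$, then $\Delta_n=O(1/n)$.*

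For dependent variables, Bigot [Big24] gave rates for smooth test functions. For bounded variables in a 2-smooth space with $\sum k\beta(k)<\infty$, her result gives $\mathbb Ef(n^{-1/2}S_n)-\mathbb Ef(G)=O(n^{-1/2})$ when $f$ has a Lipschitz second derivative. Smoothing the indicator of a ball turns this into $\Delta_n=O(n^{-1/8})$.

Under exponential mixing, bounds of order $n^{-1/2}$ up to logarithms are due to Tikhomirov, on the line [Tik80] and on Hilbert balls [Tik91]; see also [BGT97]. The logarithm was removed by Rio [Rio96] for real uniformly mixing sequences, and by Jirak [Jir18] for Hilbert-valued linear processes. The Edgeworth expansions of [GH83] require an approximate Markov property and a conditional Cramér condition. We know of no earlier bound on $\Delta_n$ better than $n^{-1/2}$ under a mixing condition alone.

We show that, for bounded sequences with $\beta(k)=O(k^{-b})$, the exact exponent is
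$$\min\Big(\frac{b-1}2,\ \frac34\Big)\qquad\text{for every } b>1 .$$

The difficulty is that mixing is used by deleting variables between blocks, and deleting a single variable already moves $n^{-1/2}S_n$ by about $n^{-1/2}$. We go below this scale by using stationarity. The distribution function of $\|S_n\|$ is the expectation of the empirical distribution function of the sliding windows $\|S_{j+n}-S_j\|$. After normalization, these move like a random walk with steps $n^{-1/2}$. The occupation measure of such a walk has a distribution function of regularity $3/2$, which gives $(n^{-1/2})^{3/2}=n^{-3/4}$.

The proof borrows several classical tools: Götze's symmetrization [Göt79, Göt84], centered moments [SS91] and Tikhomirov's telescoping [Tik80], and the Fourier computation of moments of local times [Bm69]. The counterexample uses the partition function of a hard-core gas, whose relation to dependency graphs is described in [ScS05].

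Section 1 states the upper and lower bounds. Section 2 treats Hilbert spaces, $L^p(\mu)$ and the empirical distribution function. Section 3 contains the proofs.

## 1. Rates of convergence in the Banach setting

The coefficient $\beta(k)$ is the total variation distance between the law of $((X_i)_{i\le0},(X_i)_{i\ge k})$ and the product of its two marginals.

**Definition 1.1.** The norm of $\mathbb B$ is *polynomial* if $\|x\|^p=A(x,\dots,x)$ for an even integer $p\ge2$ and a continuous symmetric $p$-linear form $A$.

Expanding $\|x+y\|^p+\|x-y\|^p$ shows that such a space is 2-smooth, hence of type 2. We assume:

**(a)** The norm is polynomial, $X_0$ is bounded and centered, and $\beta(k)=O(k^{-b})$ for some $b>1$.

For a continuous symmetric bilinear form $\varphi$, put $\kappa_2(\varphi)=\sum_{k\in\mathbb Z}\mathbb E\varphi(X_0,X_k)$. Under (a) there is a centered Gaussian vector $G$ with $\mathbb E\varphi(G,G)=\kappa_2(\varphi)$ for all $\varphi$ (Lemma 3.1). Let $G_1,G_2,\dots$ be independent copies of $G$. Our non-degeneracy condition is of the type used in [Göt84].

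**(b)** For every $r>0$, $\ \mathbb E\,e^{itA(G_1,\dots,G_p)}=O(|t|^{-r})$ as $|t|\to\infty$.

For a continuous symmetric trilinear form $\varphi$, put $\kappa_3(\varphi)=\sum_{j,k\in\mathbb Z}\mathbb E\varphi(X_0,X_j,X_k)$ if $b>2$, and $\kappa_3=0$ if $b\le2$. Fix $x_0\in\mathbb B$ and set
$$F(x)=\|x-x_0\|^p,\qquad \Gamma_0(u)=\mathbb P(F(G)\le u).$$
The Edgeworth term $\Gamma_1$ is the Schwartz function such that, for smooth $\psi$ with bounded derivatives,
$$\int\psi\,d\Gamma_1=\tfrac16\,\kappa_3\big(\mathbb E\,D^3(\psi\circ F)(G)\big).$$
Its existence is proved in Section 3.3. If $x_0=0$, then $D^3(\psi\circ F)$ is odd and $\Gamma_1=0$.

**Theorem 1.2.** *Assume (a) and (b), and let $\delta_n=n^{-\min((b-1)/2,\,3/4)}$. For every $\varepsilon>0$,*
$$\sup_{u\in\mathbb R}\big|\mathbb P(F(n^{-1/2}S_n)\le u)-\Gamma_0(u)-n^{-1/2}\Gamma_1(u)\big|=O(n^{\varepsilon}\delta_n).$$
*In particular $\Delta_n=O(n^\varepsilon\delta_n)$.*

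**Corollary 1.3.** *If moreover $b>2$, then for every $x_0\in\mathbb B$,*
$$\sup_{r\ge0}\big|\mathbb P(\|n^{-1/2}S_n-x_0\|\le r)-\mathbb P(\|G-x_0\|\le r)\big|=O(n^{-1/2}).$$

Neither term in the exponent can be improved.

**Theorem 1.4.** *Let $\mathbb B=\ell^p$ with $p\ge2$ even.*

*(i) For every $b>1$ there is a stationary sequence satisfying (a) and (b) such that $\Delta_n\ge c\,n^{-(b-1)/2}(\log n)^{-b-1}$ for all large $n$.*

*(ii) Let $h(k)=(\log k)^2$, or $h(k)=k^\gamma$ with $0<\gamma<1/100$. There is a bounded centered stationary sequence satisfying (b), with $\beta(k)=O(e^{-h(k)})$, such that*
$$\Delta_n\ge n^{-3/4}\,h(n)^{-9(p+1)}\qquad\text{for infinitely many } n.$$

**Remark 1.5.** No Markov property, representation by independent innovations or Cramér condition is assumed. By (ii) with $p=2$, Theorem 0.1 does not extend to bounded sequences with stretched exponential mixing.

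**Remark 1.6.** Theorem 1.2 does not contain the results of [Big24], which allow unbounded variables and involve only pairs of future variables. We do not know whether geometric mixing improves the exponent $3/4$.

## 2. The case of Hilbert-valued and $L^p(\mu)$-valued random variables

**Lemma 2.1.** *Suppose that, for every $d$, the Cameron–Martin space of $G$ contains nonzero vectors $h_1,\dots,h_d$ such that $A(h_{a_1},\dots,h_{a_p})=0$ unless $a_1=\dots=a_p$. Then (b) holds.*

*Proof.* Conditioning on the other vectors shows that $\mathbb Ee^{itA(G_1,\dots,G_p)}$ is nonnegative, and that it increases when the covariance of one $G_l$ decreases. So we may replace each $G_l$ by $c\sum_a\gamma_{l,a}h_a$, with $c>0$ small and $\gamma_{l,a}$ independent standard Gaussian variables. The expectation becomes a product of $d$ factors
$$\mathbb Ee^{ic_at\gamma_1\cdots\gamma_p}=\mathbb E\big(1+(c_at\gamma_3\cdots\gamma_p)^2\big)^{-1/2}=O(|t|^{-1/2}),\qquad c_a>0 .\qquad\square$$

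**Corollary 2.2.** *Under (a), Theorem 1.2 and Corollary 1.3 apply in each of the following cases.*

*(i) $\mathbb B$ is a Hilbert space and the support of $G$ is infinite-dimensional.*

*(ii) $\mathbb B=L^p(\mu)$ with $p$ even, and the Cameron–Martin space of $G$ contains arbitrarily many nonzero functions with disjoint supports.*

### 2.1. Application to the empirical distribution function

Let $(\mathsf Y_i)$ be a real stationary sequence with $\beta(k)=O(k^{-b})$, $b>1$. Denote its distribution function by $\mathsf F$ and its empirical distribution function by $\mathsf F_n$. For a finite measure $\mu$ and even $p$, the variables $X_i=\mathbf 1_{\mathsf Y_i\le\,\cdot}-\mathsf F$ satisfy (a) in $L^p(\mu)$.

**Corollary 2.3.** *If $p=2$ and $G$ is not finite-dimensional, or if Corollary 2.2(ii) applies, then*
$$\sup_u\Big|\mathbb P\Big(n^{p/2}\int|\mathsf F_n-\mathsf F|^p\,d\mu\le u\Big)-\mathbb P\Big(\int|G|^p\,d\mu\le u\Big)\Big|=O(n^\varepsilon\delta_n).$$

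The Cramér–von Mises statistic corresponds to $p=2$ and $\mu=d\mathsf F$.

Suppose that $\mathsf F$ is continuous, $\mu=d\mathsf F$, and the covariance of $G$ dominates a positive multiple of that of $X_0$. Then the Cameron–Martin space contains $\psi\circ\mathsf F$ for all $\psi\in C_c^1(0,1)$, so the corollary holds for every even $p$.

## 3. Proofs

In Sections 3.1–3.6 we assume, without loss of generality, that $\|X_0\|\le1$ and $b\le5/2$. Thus $\delta_n=n^{-(b-1)/2}\ge n^{-3/4}$. We write $S_I=\sum_{i\in I}X_i$, and $\sigma(\xi)^2=\mathbb E\xi(G)^2$ for $\xi\in\mathbb B^*$. The difference of two independent copies of $Z$ is denoted by $\widetilde Z$. A *dyadic* number is a power of $2$.

### 3.1. Coupling and moment bounds

We use two forms of coupling.

**(C1)** Let $I_1<\dots<I_r$ be index sets at successive distances at least $g$. The joint law of the groups $(X_i)_{i\in I_l}$ is within $r\beta(g)$ of the product law in total variation. Hence, at cost $2r\beta(g)$, any chosen groups can be replaced by independent copies, independent of the remaining groups.

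**(C2)** By the maximal coupling theorem [Gol79, Ber79], there is a copy $(X_i^*)_{i\ge1}$ of $(X_i)_{i\ge1}$, independent of $(X_i)_{i\le0}$, such that
$$\mathbb P(X_i\ne X_i^*\text{ for some }i\ge k)\le\beta(k)\qquad\text{for all }k.$$
Apply this successively at $r$ cut points. We obtain a sequence $X^*$ whose pieces between the cuts are independent and have their original laws. We also obtain a variable $\Lambda\ge1$, with $\mathbb P(\Lambda>k)\le r\beta(k)$, such that $X_i^*=X_i$ unless $i$ is within distance $\Lambda$ of a cut.

**Lemma 3.1.** *The vector $G$ exists, and $\mathbb E\|S_m\|^2\le Cm$. If $\mathcal P$ is a partition of an interval of length $m$ into intervals, then for $g\ge\sqrt m$ and $x>0$,*
$$\mathbb P\Big(\Big(\sum_{I\in\mathcal P}\|S_I\|^2\Big)^{1/2}>xg\Big)\le Ce^{-cx}+Cmg^{-b-1}.\tag{3.1}$$
*In particular $\mathbb P(\|S_m\|>x\sqrt m)\le Cx^{-2-c}$ for some $c>0$.*

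*Proof.* By (C2), $S_{2m}=S_m+S_m'+e$, where $S_m'$ is an independent copy of $S_m$, $\mathbb Ee=0$ and $\|e\|\le2\min(\Lambda,m)$. Since $b>1$, we have $\mathbb E\|e\|^2\le Cm^{1-2c}$ for some $c>0$.

By type 2, the normalized sum of $r$ independent copies of $S_{2m}$ is therefore within $Cm^{-c}$, in quadratic Wasserstein distance, of the normalized sum of $2r$ independent copies of $S_m$. So, for dyadic $m<m'$, the vector $S_{m'}/\sqrt{m'}$ is within $Cm^{-c}$ of a normalized sum of independent copies of $S_m$. As $m'\to\infty$, that sum converges in this distance to a Gaussian vector [LT91, Chapter 10]. Hence $S_m/\sqrt m$ converges along dyadic $m$ to a Gaussian vector $G$, and $\mathbb E\varphi(G,G)=\kappa_2(\varphi)$. The bound on $\mathbb E\|S_m\|^2$ follows for dyadic $m$, and then for all $m$ by binary expansion.

For (3.1), split the interval into blocks of length $\lceil g\rceil$ and treat even and odd blocks separately. By (C1) they can be made independent at cost $Cmg^{-b-1}$. The quantity in (3.1) is then a seminorm of a sum of independent centered vectors, each of seminorm at most $2g$. Its mean is $O(\sqrt m)$ by type 2. Its $\psi_1$-Orlicz norm is at most a constant times the mean plus the bound on the summands [LT91, Theorem 6.21]. This proves (3.1).

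The last claim follows by taking $g=x^a\sqrt m$ with $2/(b+1)<a<1$. $\square$

### 3.2. Smooth test functions

Put $W=n^{-1/2}S_n$ and $\|f\|_*=\max_{1\le l\le20}\sup_x\|D^lf(x)\|$.

**Lemma 3.2.** *For smooth $f:\mathbb B\to\mathbb R$,*
$$\Big|\mathbb Ef(W)-\mathbb Ef(G)-\frac{\kappa_3(\mathbb ED^3f(G))}{6\sqrt n}\Big|\le C\|f\|_*\,\delta_n\log n .$$

*Proof.* We first show that, if $\|h\|_*\le1$,
$$\mathbb E\,Dh(W)W=\kappa_2(\mathbb ED^2h(W))+\frac{\kappa_3(\mathbb ED^3h(W))}{2\sqrt n}+O(\delta_n\log n).\tag{3.2}$$

Fix $i\in[1,n]$. Put $\zeta_0=X_i/\sqrt n$ and $\zeta_k=(X_{i-k}+X_{i+k})/\sqrt n$, omitting indices outside $[1,n]$. The sequence $(\zeta_k)_{k\ge0}$ has mixing coefficients at most $3\beta$.

Let $\tau_z$ and $\partial_z$ denote translation by $z$ and differentiation along $z$. Define the commuting random operators
$$\nabla_k=\tau_{\zeta_k}-\mathrm{Id},\qquad \Pi_k=\prod_{l>k}\tau_{\zeta_l},\qquad Q_0=\partial_{\zeta_0}\tau_{\zeta_0}.$$
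Then $Dh(W)\zeta_0=Q_0\Pi_0h(0)$. For $\mathbf k=(0=k_0<\dots<k_r)$, define recursively $Q_{\mathbf k,l}=(Q_{\mathbf k}-\mathbb EQ_{\mathbf k})\nabla_l$. With $\ell=\lfloor\sqrt n\rfloor$, the identity $\Pi_{l-1}-\Pi_l=\nabla_l\Pi_l$ gives
$$\mathbb E[Q_{\mathbf k}\Pi_{k_r}]=\mathbb EQ_{\mathbf k}\,\mathbb E\Pi_{k_r}+\mathbb E\big[(Q_{\mathbf k}-\mathbb EQ_{\mathbf k})\Pi_{k_r+\ell}\big]+\sum_{k_r<l\le k_r+\ell}\mathbb E[Q_{\mathbf k,l}\Pi_l].$$
Use this for $r=0,1,2$, apply the result to $h$, and evaluate at $0$.

For $r\ge1$, both $\mathbb EQ_{\mathbf k}$ and $\mathbb E[Q_{\mathbf k}\Pi_{k_r}]$ would vanish if the variables on the two sides of one gap of $\mathbf k$ were independent. They are therefore $O(n^{-(r+1)/2}\beta(g))$, where $g$ is the largest gap. So the middle terms and the terms with $r=3$ contribute at most
$$C\sum_{r=0}^2\ell^rn^{-(r+1)/2}\beta(\ell)+Cn^{-2}\sum_{g\le\ell}g^2\beta(g)\le C\delta_n/n .$$

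Similarly,
$$\mathbb E[\nabla_l\Pi_l]=\mathbb E\nabla_l\,\mathbb E\Pi_l+\sum_{l'>l}\mathbb E[(\nabla_l-\mathbb E\nabla_l)\nabla_{l'}\Pi_{l'}]=O(1/n),$$
using two derivatives. Hence $\mathbb E\Pi_k=\mathbb E\tau_W+O((k+1)/n)$. In the main terms, replace $\mathbb E\Pi_{k_r}$ by $\mathbb E\tau_W$, and expand $\mathbb EQ_{\mathbf k}$ by Taylor's formula to total order three. The factor $\beta(g)$ is preserved, by multilinearity. The total error is $O(\delta_n/n)$. Summing over $i$,
$$\mathbb E\,Dh(W)W=\lambda_2(\mathbb ED^2h(W))+\lambda_3(\mathbb ED^3h(W))+O(\delta_n),$$
where the linear functionals $\lambda_2,\lambda_3$ do not depend on $h$.

If the restriction on the gaps is removed, this formula is exact for polynomials of degree at most three. The functionals then become $\mathbb E\varphi(W,W)$ and $\frac12\mathbb E\varphi(W,W,W)$. Removing the restriction changes $\lambda_2$ by $O(\sum_{g>\ell}\beta(g))=O(\delta_n)$. For $b>2$ it changes $\lambda_3$ by $O(n^{-1/2}\sum_{g>\ell}g\beta(g))=O(\delta_n)$. By stationarity, $\lambda_2=\kappa_2+O(\delta_n)$, and $\lambda_3=\kappa_3/(2\sqrt n)+O(\delta_n)$ for $b>2$. For $b\le2$, we have directly $\|\lambda_3\|\le Cn^{-1/2}(1+\sum_{g\le\ell}g\beta(g))\le C\delta_n\log n$. This proves (3.2).

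Now let $\|f\|_*\le1$ and $W(t)=\sqrt t\,W+\sqrt{1-t}\,G$, with $G$ independent of $W$. Apply (3.2) to $h(x)=\mathbb Ef(\sqrt t\,x+\sqrt{1-t}\,G)$. With Gaussian integration by parts, this gives
$$\frac d{dt}\mathbb Ef(W(t))=\frac{\sqrt t}{4\sqrt n}\,\kappa_3(\mathbb ED^3f(W(t)))+O(t^{-1/2}\delta_n\log n).$$
Integration proves the lemma for $b\le2$. For $b>2$ it first gives $\mathbb Ef(W)-\mathbb Ef(G)=O(n^{-1/2})$, using at most ten derivatives. Applied to third derivatives of $f$, this bound lets us replace $W(t)$ by $G$ on the right at cost $O(1/n)$. Integrating again concludes the proof. $\square$

### 3.3. Oscillatory estimates

Let $P$ be a real continuous polynomial on $\mathbb B$ of degree at most $r$, whose part of degree $r$ is $\varphi(x,\dots,x)$ with $\varphi$ symmetric. For independent $V,B_1,\dots,B_r$, applying the Cauchy–Schwarz inequality $r$ times gives
$$\big|\mathbb Ee^{iP(V+B_1+\dots+B_r)}\big|^{2^r}\le\mathbb Ee^{i\,r!\,\varphi(\widetilde B_1,\dots,\widetilde B_r)}.\tag{3.3}$$

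**The Gaussian terms.** Let $P$ be a continuous polynomial of degree $d$. Write $G=(d+p)^{-1/2}\sum_{l\le d+p}G_l$. Then $P(G)$ is a sum of terms involving at most $d$ of the $G_l$. Applying (3.3) to $p$ of the others and using (b), we see that $\mathbb E[P(G)e^{itF(G)}]$ decreases rapidly. The same holds with $PF^k$ in place of $P$. So the signed measure $\mathbb E[P(G);F(G)\in\cdot\,]$ has a Schwartz density. By the chain rule and integration by parts, $\Gamma_1$ exists, and $\Gamma_0'$ and $\Gamma_1$ are Schwartz functions.

**Conventions.** Let $M=n^\eta$. We use three larger powers $M_1,R,L$ of $M$, with $R$ rounded to an integer. Each exponent is chosen sufficiently large in terms of $p$, $b$ and the preceding exponent. Then $\eta>0$ is taken so small that $L^{100}\le n$.

We write $u\lessapprox v$ if $u\le CM^cv$ with $c$ depending only on $p$ and $b$. A quantity is *negligible* if it is $O(n^{-r})$ for every $r$. Since $\eta$ is arbitrarily small, it suffices to prove Theorem 1.2 with an error $\lessapprox\delta_n$.

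For $R\le m\le n$, let $Z_m$ be $(Rm)^{-1/2}$ times a sum of $R$ independent vectors, each distributed as $S_m$ conditioned on $\|S_m\|\le M_1\sqrt m$. Put $\rho_m=\sqrt{Rm/n}$. With $m,m_1,\dots,m_{p-1}$ ranging over the dyadic numbers in $[R,n/R^2]$, and all copies independent, define
$$B=\sum_m\rho_m\big(Z_m^{(1)}+\dots+Z_m^{(p)}\big),$$
$$U(y)=\min_{m_1,\dots,m_{p-1}}\mathbb E\exp\Big(i\,p!\,\rho_{m_1}\cdots\rho_{m_{p-1}}A\big(y,\widetilde Z^{(1)}_{m_1},\dots,\widetilde Z^{(p-1)}_{m_{p-1}}\big)\Big).$$
Each expectation in the minimum is nonnegative.

**Lemma 3.3.** *(i) If $a_i\in\mathbb B$ and $\sum t_i=0$, then*
$$\Big|\mathbb E\exp\Big(i\sum t_iF(a_i+B)\Big)\Big|^{2^{p-1}}\le U\Big(\sum t_ia_i\Big).$$

*(ii) Uniformly in $y\in\mathbb B$, $R\le m\le n$ and $\sqrt L\le|t|\le\sqrt{n/L}$, the following quantities are negligible:*
$$\mathbb Ee^{itF(y+B)}\qquad\text{and}\qquad\mathbb E\sup_{\|e\|\le M^{-p}}U\big(y+t(Z_m+e)\big).$$

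*Proof.* (i) The polynomial $\sum t_iF(a_i+x)$ has degree at most $p-1$. Its part of that degree is $pA(\sum t_ia_i,x,\dots,x)$. Apply (3.3).

(ii) Let $\|\xi\|\le M^{p+1}$. By Lemma 3.1 and the choice of $M_1$ and $R$,
$$\operatorname{Var}\xi(Z_m)\ge\sigma(\xi)^2-C\|\xi\|^2(m^{-c}+M_1^{-c})\ge\sigma(\xi)^2-1 .$$
Each of the $R$ summands of $\xi(\widetilde Z_m)$ is bounded by $2M^{p+1}M_1/\sqrt R\le1$. Since $0\le\cos x\le1-x^2/4$ on $[-1,1]$,
$$0\le\mathbb Ee^{i\xi(\widetilde Z_m)}\le2e^{-\sigma(\xi)^2/2}=2\,\mathbb Ee^{i\xi(G)}.\tag{3.4}$$
Outside negligible events, $\|G\|\le M$ and $\|\widetilde Z_m\|\le M$; for the latter use type 2 and [LT91, Theorem 6.21]. We may therefore use (3.4) to replace the $\widetilde Z$'s by Gaussian vectors one at a time. By (b),
$$\mathbb Ee^{isA(V_1,\dots,V_p)}\ \text{ is negligible for } M/2\le|s|\le2M,\tag{3.5}$$
whenever the $V_l$ are independent and each is distributed as $G$ or as some $\widetilde Z_m$.

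Take $L\ge R^{2p}$. For $t$ in the stated range, we can choose $p$ scales, or $p-1$ scales, such that $s=p!\,t\prod_l\rho_{m_l}$ satisfies $M\le|s|\le2M$. With $p$ scales, (3.3) and (3.5) prove the first claim.

With $p-1$ scales we have $U\le U'$, where $U'(y)=\mathbb Ee^{i\Xi(y)}$ for a random linear functional $\Xi$. Let $e(\cdot)$ be a measurable near-maximizer of $U'(y+t(\,\cdot+e))$. Cauchy–Schwarz in $\Xi$ gives
$$\big(\mathbb EU'(y+t(Z_m+e(Z_m)))\big)^2\le\mathbb EU'\big(t(\widetilde Z_m+\tilde e)\big),\qquad\|\tilde e\|\le2M^{-p}.$$
On the right, integrate the last argument of $A$ using (3.4). Outside a negligible event, $\tilde e$ contributes a functional of norm $O(1/M)$. Since $\sigma(\xi+\xi')^2\ge\sigma(\xi)^2/4-C\|\xi'\|^2$, we may drop $\tilde e$ at the price of halving $s$ and of a constant factor. Now (3.5) applies. $\square$

### 3.4. Sums along sliding windows

Let $n'$ be the dyadic number in $(n/40,n/20]$, and put
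$$W_j=n^{-1/2}S_{(j,j+n]},\qquad Y_j=F(W_j).$$
These and the following notions make sense for any sequence in the unit ball.

The *ends* of a sequence are its coordinates within distance $n/5$ of $0$ or $n$. An *end event* $\mathcal A$ is a Borel set of sequences depending only on coordinates within distance $n/10$ of $0$ or $n$. Its shift by $j$ is denoted by $\mathcal A_j$. For $0\le j<n'$, both $\mathcal A_j$ and $W_j-W_0$ depend only on the ends.

A random sequence is *smoothed* if, outside a negligible event, $W_0=V+B$, where $B$ has the law defined above and is independent of the pair formed by $V$ and the ends.

A *system of blocks* is a family of disjoint intervals in $[n/3,2n/3]$, with $4pR$ intervals of each dyadic length $m\in[R,n/R^2]$. Suppose these blocks have their original laws and are independent of one another and of all other coordinates. Then the sequence is smoothed. Indeed, outside a negligible event, at least $pR$ block sums of each length $m$ have norm at most $M_1\sqrt m$. The first $pR$ such blocks of each length form $B$.

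**Classes.** Fix an even integer $q\ge6/\eta$. For dyadic $k\in[L,n']$, call $j$ *bad at scale $k$* if there are integers $j_1,\dots,j_q\in[j-n',j+n']\setminus(j,j+k)$ and reals $t_1,\dots,t_q\in[-n,n]$ such that
$$\sum_i t_i=0,\qquad L\le\Big|\sum_{i:\,j_i>j}t_i\Big|\sqrt{k/n}\le\frac{\sqrt n}L,\qquad U\Big(\sum_i t_iW_{j_i}\Big)\ge n^{-2^pq}.$$
The *class* $w(j)$ is the smallest dyadic $w\ge L$ such that $j$ is bad at no scale $k\ge w$. Note that $\{w(0)=w\}$ is an end event.

**Lemma 3.4.** $\ \mathbb P(w(0)=w)\lessapprox w^{-b}$.

*Proof.* It suffices to show that $0$ is bad at scale $k$ with probability $\lessapprox k^{-b}$. At cost $\beta(\lfloor n/2\rfloor)$ we may take the two ends independent.

Put $\theta=\sum_{j_i>0}t_i$. In $\sum t_iW_{j_i}$, the variables in $(0,k]$ have coefficient $-\theta/\sqrt n$, and those in $(n,n+k]$ have coefficient $\theta/\sqrt n$. In each of these two intervals, place $4R$ blocks of length $m=\lfloor k/(8R)\rfloor$, separated and flanked by gaps of length $g=\lfloor\sqrt k/R^2\rfloor$. Separately at each end, use (C1) to make the blocks independent of one another and of the variables outside the blocks and gaps. Both couplings fail with probability at most $C(R\beta(g))^2\lessapprox k^{-b}$.

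If one coupling succeeds, then outside a negligible event
$$\sum t_iW_{j_i}=y+t(Z_m+e),\qquad|t|=|\theta|\sqrt{Rm/n},\qquad\|e\|\le C/R\le M^{-p}.$$
Here $y$ is independent of $Z_m$, and $e$ comes from the gaps. For fixed admissible $(j_i,t_i)$, Lemma 3.3(ii) shows that $U\ge\frac12n^{-2^pq}$ then has negligible probability. The Lipschitz constant of $U$ is polynomial in $n$, so a union bound over a net of polynomial size concludes the proof. $\square$

A *kernel* is a real Schwartz function with spectrum in $[-2,2]$. It is *oscillating* if its spectrum avoids $(-\frac12,\frac12)$. All estimates below are uniform on bounded sets of kernels.

**Lemma 3.5.** *Consider a smoothed sequence. Let $0<T\le n^{3/4}$ and $\lambda=T/\sqrt n$. Suppose that $\lambda\sqrt w\le n^{1/4}$ and $s\ge\max(w,\lambda^{-2})$. Let $\mathcal J\subset[0,n')$ be an $s$-separated set of times of class $w$, and let $c_j\in[-1,1]$; both may depend on the ends. For a kernel $K$, put*
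$$\Psi_I(z)=\sum_{j\in\mathcal J\cap I}c_jK(TY_j-z),\qquad\Psi=\Psi_{[0,n')},\qquad H=\frac{1}{\lambda\sqrt s}\Big(\sum_{j\in\mathcal J}c_j^2\Big)^{1/2}.$$
*Each of the following holds outside an event of probability $O(n^{-4})$.*

*(i) $\sup_z|\Psi(z)|\lessapprox1+H$.*

*(ii) If $K$ is oscillating and $\mathcal P$ is a fixed family of disjoint intervals, then $\sup_z\sum_{I\in\mathcal P}\Psi_I(z)^2\lessapprox1+H$.*

*Proof.* Condition on $V$ and the ends, and expand $\mathbb E\int\Psi(z)^q\,dz$. Consider a term with distinct times $j_1<\dots<j_l$, multiplicities $r_i$, and gaps $m_i=j_{i+1}-j_i$. Write $K^r(x)=\int k_r(t)e^{itx}dt$. Then
$$\int\prod_iK^{r_i}(TY_{j_i}-z)\,dz=2\pi\int_{\mathbb R^{l-1}}\prod_ik_{r_i}(t_i)\,\exp\Big(iT\sum_it_iY_{j_i}\Big)\,d\theta,$$
where $t_i=\theta_{i-1}-\theta_i$ and $\theta_0=\theta_l=0$. On the support of the integrand, $|\theta_i|\le2q$.

Suppose that $\lambda|\theta_i|\sqrt{m_i}\ge2L$ for some $i$. Since $\lambda|\theta_i|\sqrt w\le\sqrt n/L$, there is a dyadic $k\in[w,m_i]$ with $L\le\lambda|\theta_i|\sqrt k\le\sqrt n/L$. The time $j_i$ is not bad at this scale. By Lemma 3.3(i), the exponential has expectation at most $n^{-2q}$ in modulus. These $\theta$ contribute $O(1)$ over all terms together.

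The remaining $\theta$ form a box of volume $\prod_{i<l}4L/(\lambda\sqrt{m_i})$. For fixed $j$, Cauchy–Schwarz and separation give
$$\sum_{j'\in\mathcal J,\ j'>j}\frac{4L\,|c_{j'}|}{\lambda\sqrt{j'-j}}\le CL\sqrt{\log n}\;H.$$
Summing successively over $j_l,\dots,j_1$, we get $\mathbb E\int\Psi^q\le CnL^{2q}(1+H)^q$.

Now let $K$ be oscillating. Call a gap *short* if it is at most $64L^2\lambda^{-2}$. Restricted to short gaps, the last displayed sum is $O(L^2)$. If $r_i=1$, the integrand vanishes unless $|\theta_{i-1}|\ge\frac14$ or $|\theta_i|\ge\frac14$. Inside the box, this forces a gap adjacent to $j_i$ to be short. Thus every maximal group of times linked by short gaps has total multiplicity at least two, and fewer than $q/2$ gaps are not short. Hence
$$\mathbb E\int\Psi^q\le CnL^{2q}(1+H)^{q/2}.$$

Since $\Psi$ has spectrum in $[-2,2]$, we have $\sup|\Psi|^q\le C\int\Psi^q$. Markov's inequality and $M^q\ge n^6$ give (i). For (ii), use independent signs $\epsilon_I$ and the bound
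$$\sup_z\Big(\sum_I\Psi_I^2\Big)^{q/2}\le\mathbb E_\epsilon\sup_z\Big|\sum_I\epsilon_I\Psi_I\Big|^q .\qquad\square$$

The coupling error is an arbitrary vector, so we need a bound that is uniform under translations. Let $J=[a,a+N)\subset[0,n')$ with $N$ dyadic. Call $J$ *regular* if $\sum_I\|S_I\|^2\le MN$ for every partition of $(a,a+N]$, and of $(n+a,n+a+N]$, into intervals of equal dyadic length. By (3.1),
$$\mathbb P(J\text{ is not regular})\lessapprox N^{-(b-1)/2}.\tag{3.6}$$
If $J$ is regular, binary expansion gives $\|W_j-W_a\|\le M\sqrt{N/n}$ for $j\in J$.

**Lemma 3.6.** *In Lemma 3.5, let $K$ be oscillating, $c_j=1$ and $\mathcal J\subset J$. The following holds outside an event of probability $O(n^{-3})$. If $J$ is regular and $\|W_a\|\lessapprox1$, then for all $u$ and all $e$ with $\|e\|\lessapprox1$,*
$$\Big|\sum_{j\in\mathcal J}K\big(T(F(W_j+e)-u)\big)\Big|\lessapprox\big(1+T\|e\|\sqrt{N/n}\big)^{3/2}(1+H)^{1/2}.$$

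*Proof.* Put $r_j=T(F(W_j+e)-F(W_j))$. Then $|r_j-r_{j'}|\lessapprox T\|e\|\,\|W_j-W_{j'}\|$. For a dyadic subinterval $I$ of $J$, let $r(I)=r_{\min I}$ and let $\hat I$ be its parent. By regularity,
$$v:=1+\sum_{\ell}\Big(\sum_{|I|=2^\ell}|r(I)-r(\hat I)|^2\Big)^{1/2}\lessapprox1+T\|e\|\sqrt{N/n}.$$
With $z=Tu$, the sum to be estimated equals
$$\Psi_J(z-r(J))+\sum_{I\ne J}\big[\Psi_I(z-r(I))-\Psi_I(z-r(\hat I))\big].$$
All arguments lie in one interval $E$ of length $2v$. Apply Lemma 3.5(ii) to $K$, $K'$ and $K''$ at each level $\ell$. This gives
$$\sum_{|I|=2^\ell}\sup_E|\Psi_I'|^2\le C\int_E\sum_{|I|=2^\ell}\big(|\Psi_I'|^2+|\Psi_I''|^2\big)\lessapprox v(1+H).$$
The mean value theorem and Cauchy–Schwarz at each level conclude the proof. $\square$

### 3.5. High frequencies

Fix an even kernel $\phi$ with $\hat\phi=1$ on $[-\frac12,\frac12]$ and spectrum in $[-1,1]$. Fix a bounded set $\mathcal K$ of oscillating kernels containing all those that arise below. For an end event $\mathcal A$ and $T\ge L$, put
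$$\mathcal D(\mathcal A,T)=\sup_{u,\ K\in\mathcal K}\big|\mathbb E\,\mathbf 1_{\mathcal A}K(T(Y_0-u))\big|,\qquad\mathcal Q(\mathcal A,T)=\sup_u\mathbb P\big(\mathcal A,\ |Y_0-u|\le1/T\big).$$
They satisfy
$$\mathbb E\,\mathbf 1_{\mathcal A}(1+T'|Y_0-u|)^{-2}\le C\mathcal Q(\mathcal A,T)\quad\text{for }T'\ge T,\tag{3.7}$$
$$\mathcal Q(\mathcal A,T)\le CL\,\mathbb P(\mathcal A)/T+C\sup_{L\le T'\le T}\mathcal D(\mathcal A,T').\tag{3.8}$$

The first inequality follows by summing over intervals of length $1/T$. For the second, take an even kernel $K_+\ge\mathbf 1_{[-1,1]}$ with spectrum in $[-\frac12,\frac12]$, and choose $l$ with $L\le2^{-l}T<2L$. Splitting $\widehat{K_+}$ by means of the functions $\hat\phi(2^i\cdot)$ gives
$$K_+(x)=\sum_{i=1}^l2^{-i}K_i(2^{-i}x)+O(2^{-l}),$$
with the $K_i$ in a bounded set of oscillating kernels.

**Proposition 3.7.** *Uniformly over end events $\mathcal A$ and $T\ge L$, we have $\mathcal D(\mathcal A,T)\lessapprox\delta_n$.*

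*Proof.* **Step 1: reductions.** Put $\omega=n^{(2-b)_+/2}$. Then $k^{-b}\le\omega k^{-2}$ for $1\le k\le\sqrt n$, and $\omega n^{-3/4}\le\delta_n$.

There are $O(\log n)$ classes. By Lemma 3.4, those with $w>\sqrt n$ have total probability $\lessapprox\delta_n$. We may therefore assume that $\mathcal A\subset\{w(0)=w\}$ with $w\le\sqrt n$. Thus $w^2\mathbb P(\mathcal A)\lessapprox\omega$.

We may also assume that $T\le T_w:=n^{3/4}/w$. Indeed, once this case is proved, (3.7) and (3.8) give, for $T>T_w$,
$$\mathcal D(\mathcal A,T)\le C\mathcal Q(\mathcal A,T_w)\lessapprox\omega w^{-2}/T_w+\delta_n\lessapprox\delta_n .$$
These reductions never increase $T$.

**Step 2: averaging over windows.** Put $\lambda=T/\sqrt n$, so that $\lambda w\le n^{1/4}$. Let $s$ be the smallest dyadic number at least $\max(w,\lambda^{-2})$. For a sequence $x$, define
$$\mathcal J=\{j\in s\mathbb Z\cap[0,n'):x\in\mathcal A_j\},\qquad\overline\Psi(x)=\frac s{n'}\sum_{j\in\mathcal J}K(T(Y_j-u)),$$
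$$\pi=s|\mathcal J|/n',\qquad\Theta(x)=n^{-3/4}(1+w^2\pi)^{1/4}.$$
The function $\overline\Psi$ is bounded. By stationarity,
$$\mathbb E\overline\Psi(X)=\mathbb E\,\mathbf 1_{\mathcal A}K(T(Y_0-u)),\qquad\mathbb E\,\Theta(X)^4\lessapprox n^{-3}\omega.\tag{3.9}$$

Apply (C2), cutting at the endpoints of a system of blocks. The resulting sequence $X^*$ is smoothed. Let $\Omega_0$ be the event on which:

- $\Lambda\le\sqrt n$ and $\|W_0\|\le M$;
- $[0,n')$ is regular;
- the $O(n)$ instances of Lemmas 3.5 and 3.6 used below hold for $X^*$.

Then $\mathbb P(\Omega_0^c)\lessapprox\delta_n$. On $\Omega_0$, the sequences $X$ and $X^*$ have the same ends, and $W_j=W_j^*+e$ for $0\le j<n'$, with a single vector $e$. Moreover,
$$\|e\|\lessapprox\Lambda/\sqrt n,\qquad\mathbb E[\Lambda^2\mathbf 1_{\Omega_0}]\lessapprox\omega.\tag{3.10}$$

**Step 3: the case $\lambda\le1$.** Here $H\le\sqrt{\pi n}/(\lambda s)$, $s\le2w\lambda^{-2}$ and $s/n\le2n^{-3/4}\lambda^{-3/2}$. Hence
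$$(s/n)(1+H)^{1/2}\le C\lambda^{-3/2}\Theta.$$
Lemma 3.6 with $J=[0,n')$ gives, on $\Omega_0$,
$$|\overline\Psi(X)|\lessapprox(\lambda^{-1}+\Lambda)^{3/2}\,\Theta(X).\tag{3.11}$$
If $\lambda>1/(2L)$, then (3.9), (3.10) and Hölder's inequality give the bound $\omega n^{-3/4}\le\delta_n$, as required.

Suppose now that $\lambda\le1/(2L)$, and let $r=\lceil1/\eta\rceil$. Place $r$ disjoint systems of blocks, the blocks being separated and flanked by gaps of length $g=\lfloor1/(\lambda L)\rfloor$. The normalized sum over the gaps of one system has norm at most $R^2g/\sqrt n\le M^{-p}/T$.

For $\varsigma\subset\{1,\dots,r\}$, let $X^\varsigma$ be $X$ with the gaps of the systems in $\varsigma$ set to zero. The bound (3.11) holds for each $X^\varsigma$. On a ball of radius $O(M)$, the $r$-th derivative of $K(T(F-u))$ is $O((TM^{p-1})^r)$. So, on $\Omega_0$,
$$\sum_\varsigma(-1)^{|\varsigma|}\,\overline\Psi(X^\varsigma)=O(M^{-r})=O(1/n).$$
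It therefore suffices to bound $\mathbb E\overline\Psi(X^\varsigma)$ for $\varsigma\ne\emptyset$.

By (C1), $X^\varsigma$ coincides with a smoothed sequence $X'$ outside an event $\Omega'$ with $\mathbb P(\Omega')\lessapprox\beta(g)\lessapprox\omega\lambda^2$. The ends of $X'$ have the same law as those of $X$. By Lemma 3.3(ii) and Fourier inversion of $K$, the expectation $\mathbb E\overline\Psi(X')$ is negligible. By Lemma 3.5(ii), $|\overline\Psi(X')|\lessapprox\lambda^{-3/2}\Theta(X')$ outside an event of probability $O(n^{-4})$. Applying Hölder's inequality to $\mathbb E\,\mathbf 1_{\Omega'}(|\overline\Psi(X^\varsigma)|+|\overline\Psi(X')|)$, we obtain
$$|\mathbb E\overline\Psi(X^\varsigma)|\lessapprox\delta_n+\big(\lambda^{-2}\mathbb P(\Omega')+\mathbb E[\Lambda^2\mathbf 1_{\Omega_0}]\big)^{3/4}(n^{-3}\omega)^{1/4}\lessapprox\delta_n .$$

The proposition is now proved for $T\le\sqrt n$. By (3.8), every end event $\mathcal A'$ satisfies
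$$\mathcal Q(\mathcal A',\sqrt n)\lessapprox n^{-1/2}\,\mathbb P(\mathcal A')+\delta_n.\tag{3.12}$$

**Step 4: the case $\lambda>1$.** Now $s=w$. Split $[0,n')$ into $O(\lambda^2)$ intervals $J$ of length $N$, where $N$ is the largest dyadic number at most $n'/\lambda^2$. Since $\lambda w\le n^{1/4}$, we have $N\ge\sqrt n\ge w$.

For $j\in J$, the event that $J$ is not regular is the shift by $j$ of an end event. By (3.6), (3.7) and (3.12), the intervals that are not regular contribute
$$\lessapprox n^{-1/2-(b-1)/4}+\delta_n\lessapprox\delta_n$$
to $\mathbb E\overline\Psi(X)$.

We now work on $\Omega_0$. For $J$ meeting $\mathcal J$, put $a_J^2=1+|\mathcal J\cap J|^{1/2}/(\lambda\sqrt w)$, and let $j(J)$ be the first point of $\mathcal J\cap J$. If $J$ is regular, Lemma 3.6 gives
$$\Big|\sum_{j\in\mathcal J\cap J}K(T(Y_j-u))\Big|\lessapprox\Lambda^{3/2}a_J .$$
This sum is negligible unless $|Y_j-u|\le M/T$ for some $j\in J$. In that case we say that $J$ is *hit*, and regularity implies
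$$|Y^*_{j(J)}-u|\lessapprox\lambda^{-1}+\Lambda/\sqrt n .$$

The points $j(J)$ of the even-numbered intervals are $N$-separated, and so are those of the odd-numbered ones. Apply Lemma 3.5(i) to each family, with kernel $K_+$, frequency $\sqrt{n/N}\asymp\lambda$, and coefficients $a_J/(\sum a_J^2)^{1/2}$. Here $H\le1$. Covering the above range of values by intervals of length $\sqrt{N/n}$, we get
$$\sum_{J\text{ regular and hit}}a_J\lessapprox\big(1+\lambda\Lambda/\sqrt n\big)\Big(\sum_Ja_J^2\Big)^{1/2}.$$

By Cauchy–Schwarz, $\sum_Ja_J^2\le C(\lambda^2+\sqrt{\pi n}/w)$. Hence $(w/n)(\sum a_J^2)^{1/2}\le C\Theta$. The regular intervals thus contribute to $\overline\Psi(X)$ an amount
$$\lessapprox\Lambda^{3/2}\big(1+\lambda\Lambda/\sqrt n\big)\Theta\le\Lambda^{3/2}\Theta+Cn^{-3/4}\Lambda^2 .$$
The last inequality uses $\Theta\le2n^{-3/4}\sqrt w$, $\lambda\sqrt w\le n^{1/4}$ and $\Lambda\le\sqrt n$. By (3.9), (3.10) and Hölder's inequality, the expectation over $\Omega_0$ is $\lessapprox\omega n^{-3/4}\le\delta_n$. $\square$

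### 3.6. End of the proof of Theorem 1.2

By (3.1) and the decay of $1-\Gamma_0$ and $\Gamma_1$, we may assume that $0\le u\le(2M)^p$. Put $\Phi(x)=\int_x^\infty\phi$. Then $K(x)=\Phi(2x)-\Phi(x)$ is an oscillating kernel. Choose $T_1=2^lL\in[n^{3/4},2n^{3/4})$. For all real $y$,
$$\mathbf 1_{y\le0}=\Phi(Ly)+\sum_{i=0}^{l-1}K(2^iLy)+O\big((1+T_1|y|)^{-2}\big).$$
Take $y=F(W)-u$. Proposition 3.7, (3.7) and (3.8) give
$$\big|\mathbb P(F(W)\le u)-\mathbb E\,\Phi(L(F(W)-u))\big|\lessapprox\delta_n .$$

All derivatives of $F$ are $O(1+F)$, so $\|\Phi(L(F-u))\|_*\lessapprox1$. Put $\Gamma=\Gamma_0+n^{-1/2}\Gamma_1$. By Lemma 3.2, the last expectation differs by $\lessapprox\delta_n$ from
$$\int\Phi(L(y-u))\,d\Gamma(y)=\int\Gamma(u+x/L)\,\phi(x)\,dx .$$
The function $\Gamma$ has bounded derivatives of every order. Also $\int\phi=1$, and all other moments of $\phi$ vanish. So this integral is $\Gamma(u)$ up to a negligible error. $\square$

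### 3.7. Proof of Theorem 1.4

The notation of Sections 3.3–3.6 is no longer in force.

**Part (i).** Attach to each $s\in\mathbb Z$ an independent symmetric sign and an independent integer length $\ell_s$, with $\mathbb P(\ell_s\ge k)=k^{-b-1}$. Let $V_i$ be the sign of the longest interval $[s,s+\ell_s)$ containing $i$, taking the leftmost in case of a tie.

An interval starting at some $s\le0$ reaches $k$ with probability $O(k^{-b})$. Outside this event, $(V_i)_{i\ge k}$ can be computed from the marks with $s>0$. Hence $\beta(k)=O(k^{-b})$.

Let $X_i=(V_i,2^{-1}\epsilon_{i,1},2^{-2}\epsilon_{i,2},\dots)$, with further independent signs $\epsilon_{i,l}$. Lemma 2.1 gives (b).

Put $k=\lceil\sqrt n\log n\rceil$. The expected number of intervals of length at least $k$ that meet $[1,n]$ tends to zero. So, with probability at least $cnk^{-b-1}$, there is exactly one such interval and it starts in $[1,n/2]$. Flipping its sign changes $V_1+\dots+V_n$ by at least $2k$. Hence $\mathbb P(\|S_n\|\ge k)\ge cnk^{-b-1}/2$. Since $\mathbb P(\|G\|\ge\log n)$ decreases faster than any power of $n$, (i) follows.

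**Part (ii).** We add one coordinate at a time.

**Lemma 3.8.** *Let $(Z_i)$ be a bounded centered stationary sequence in a finite-dimensional $\ell^p$ space, with exponentially decreasing coefficients $\beta_Z$. For all large $n$, with $L=h(n)^3$, there is a real sequence $(V_i)$, jointly stationary with $Z$, such that:*

*(1) $|V_i|\le1/L$, the pairs $(Z,V)$ and $(Z,-V)$ have the same law, and $0<\sum_k\mathbb EV_0V_k\le L^{-2}$;*

*(2) $\beta_{(Z,V)}$ decreases exponentially, and $\beta_{(Z,V)}(k)\le\beta_Z(k)+n^{-1}e^{-h(k)}$ for $k\ge2$;*

*(3) the sequence $(Z,V)$ has $\Delta_n>2n^{-3/4}L^{-3p-3}$.*

*Proof.* Let $f$ be the probability density proportional to $\prod_k(\sin(a_kx)/(a_kx))^2$, where $a_k=k^{-3/2}/6$. It is even and bounded, has spectrum in $[-1,1]$, and has tails $O(e^{-\sqrt x})$. Let $\psi$ be a real Schwartz function with spectrum in $\{2\le|t|\le3\}$, with $|\psi|\le\frac12$ and $\int_{-\infty}^0\psi>0$. Then $\psi*f=0$. We write $\mathbb E_0$ for expectation when $Z$ is fixed and the variables $U_i$ are i.i.d. with density $f$.

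*The perturbation.* Put $a=L^{-3}$. For the window $I_m=(m-n,m]$, set
$$\Sigma_m=\sum_{i\in I_m}U_i,\qquad x_m=a^{-1}\Big(v^p-\Big\|\sum_{i\in I_m}Z_i\Big\|^p\Big)_+^{1/p},$$
$$g_m=\mathbf 1_{\sqrt n\le x_m\le2\sqrt n}\,\big[\psi(\Sigma_m-x_m)+\psi(-\Sigma_m-x_m)\big].$$
The norm in $x_m$ is $O(\sqrt n)$ with probability at least $\frac12$. By the pigeonhole principle, we can choose the radius $v$ so that $\mathbb P(\sqrt n\le x_n\le2\sqrt n)\ge ca^p$. The local limit theorem for densities then gives
$$\mathbb E\,\mathbb E_0\big[g_n\mathbf 1_{|\Sigma_n|\le x_n}\big]\ge ca^pn^{-1/2}.\tag{3.13}$$
The function $g_m$ is even in $U$. It integrates to zero against $f$ in each single variable $U_i$, $i\in I_m$.

Let $\alpha=\pm n^{-1/4}L^{-2}$. For a finite interval $I$, define
$$P_I=\sum_{\mathcal M}\prod_{m\in\mathcal M}\alpha g_m,$$
where $\mathcal M$ ranges over the families of pairwise disjoint windows contained in $I$, including the empty family. Integrating out any set of sites leaves the product of the $P_{I'}$ over the remaining components $I'$. We call this the *factorization property*.

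*Positivity.* Write $P_m=P_{(0,m]}$. Then $P_m=1$ for $m<n$, and $P_m=P_{m-1}+\alpha g_mP_{m-n}$ for $m\ge n$. This is a martingale under $\mathbb E_0$. Stop it when it leaves $[\frac12,\frac32]$, and do the same for translated intervals. This defines probability densities $\widetilde P_I$ with respect to $f^{\otimes I}$, which are even in $U$ and bounded by $2$. We claim that, uniformly in $Z$,
$$\mathbb E_0|\widetilde P_I-P_I|\le Ce^{-cL}\qquad\text{if }|I|\le3nL.\tag{3.14}$$

A sum of $k$ of the $U_i$ has density at most $Ck^{-1/2}$. So, for $m'<m$,
$$\mathbb E_0[g_m^2\mid U_i,\,i\le m']\le C\min(m-m',n)^{-1/2}.$$
Put $\sigma_m^2=\mathbb E_0[g_m^2\mid U_i,\,i<m]$. Given the past up to $m'$, the sum $\sum_{m'<m\le3nL}\sigma_m^2$ has conditional mean at most $CL\sqrt n$. By successive conditioning, $\mathbb E_0(\sum\sigma_m^2)^k\le k!\,(CL\sqrt n)^k$. Hence $\sum\sigma_m^2\le L^2\sqrt n$ outside an event of probability $Ce^{-cL}$.

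In that case the stopped martingale has predictable variation at most $3L^{-2}$. Its increments are at most $2|\alpha|$. Freedman's inequality [Fre75] therefore bounds the probability of stopping by
$$2\exp\big(-c/(L^{-2}+|\alpha|)\big)+Ce^{-cL}\le Ce^{-cL}.$$
Finally, $g_m$ and $P_{m-n}$ are independent under $\mathbb E_0$, so $\mathbb E_0P_m^2\le(1+C\alpha^2n^{-1/2})^m\le C$. Cauchy–Schwarz proves (3.14).

*The process.* Cut each bond $\{i,i+1\}$ with probability $1/n$, independently of $Z$ and of the other bonds. Given $Z$ and the cuts, let the vectors $(U_i)_{i\in I}$ of the resulting segments $I$ be independent, with densities $\widetilde P_I$. Put $V_i=aU_i\mathbf 1_{|U_i|\le L^2}$. The pair $(Z,V)$ is stationary, and its law is invariant under $V\mapsto-V$. The segment containing a given site has length at most $3nL$ outside an event of probability $Ce^{-L}$.

*Proof of (1).* By (3.14) and factorization, the law of $(U_0,U_k)$, $k\ne0$, is within $Ce^{-cL}$ of $f\otimes f$. By evenness on each segment, $|\mathbb EV_0V_k|\le e^{-|k|/n}$. Thus
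$$\sum_k\mathbb EV_0V_k=a^2\int x^2f(x)\,dx+O(e^{-cL}).\tag{3.15}$$

*Proof of (2).* Add cuts at the bonds $\{0,1\}$ and $\{k-1,k\}$. By (3.14) and factorization, this changes the law of the variables with indices outside $(0,k)$ by at most $Ce^{-cL}$. After this change, the past and the future are generated from $(Z_i)_{i\le0}$ and $(Z_i)_{i\ge k}$ respectively, with independent randomness. Hence $\beta_{(Z,V)}(k)\le\beta_Z(k)+Ce^{-cL}$, which suffices for $k\le n^2$.

For $k>n^2$, the first and last thirds of $(0,k)$ both contain a cut, except with probability $Ce^{-k/(4n)}$. Hence
$$\beta_{(Z,V)}(k)\le\beta_Z(\lfloor k/3\rfloor)+Ce^{-k/(4n)}\le n^{-1}e^{-h(k)}.$$

*Proof of (3).* By (3.14) and factorization, the conditional law of $(U_1,\dots,U_n)$ given $Z$ is within $Ce^{-cL}$ of $(1+\vartheta\alpha g_n)f^{\otimes n}$. Here $\vartheta=(1-1/n)^{n-1}\ge1/e$ is the probability that $I_n$ contains no cut.

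When $g_n\ne0$ and no $U_i$ is truncated, $\|S_n\|\le v$ is equivalent to $|\Sigma_n|\le x_n$. By (3.13), the values of $\mathbb P(\|S_n\|\le v)$ for the two signs of $\alpha$ differ by at least $cn^{-3/4}L^{-3p-2}$. On the other hand, $V$ is uncorrelated with $Z$, so by (3.15) the two Gaussian limits are within $Ce^{-cL}$ in total variation. One of the two signs therefore gives (3). $\square$

Starting from $Z=0$, apply the lemma along a rapidly increasing sequence $(n_l)$, and let $X=(V^{(1)},V^{(2)},\dots)$. We choose $(n_l)$ so that $\sum1/L_l\le1$ and $\sum1/n_l\le1$. Then $\|X_0\|\le1$. The coefficient $\beta_X(k)$ is the increasing limit of the coefficients of the first $l$ coordinates, so $\beta_X(k)\le e^{-h(k)}$ for $k\ge2$. The vector $G$ has independent non-degenerate coordinates, so (b) holds by Lemma 2.1.

Finally, the Kolmogorov distance is lower semicontinuous under weak convergence. By (1), the coordinates after the $l$-th perturb $n_l^{-1/2}S_{n_l}$ and $G$ as little as we wish, provided $n_{l+1},n_{l+2},\dots$ grow fast enough. We can thus ensure that, for every $l$,
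$$\Delta_{n_l}\ge n_l^{-3/4}L_l^{-3p-3}=n_l^{-3/4}h(n_l)^{-9(p+1)}.\qquad\square$$
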